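# A short proof of the extremal theorem for cyclic continuants

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca and Zamboni proved that a multiset of integers greater than 1 has, up to reversal, exactly one cyclic arrangement minimizing the regular cyclic continuant, one maximizing it, and one minimizing the semi-regular cyclic continuant. We give a short, self-contained proof. Both minima follow from one reflection argument, and the maximum follows from an induction on nested arcs. The proof gives the arrangements explicitly and allows the digit 1 in the regular case. We also give a short proof of their theorem on the construction of singular words.

## 1. Results and previous work

Let $\lambda=-1$ (the *regular* case) or $\lambda=1$ (the *semi-regular* case). Letters are positive integers, and are at least $2$ if $\lambda=1$. The continuant $K$ and the cyclic continuant $C$ are defined by $K(\varnothing)=1$, $K(a)=C(a)=a$ and, for $n\ge2$,

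$$
\begin{aligned}
K(x_1\cdots x_n)&=x_nK(x_1\cdots x_{n-1})-\lambda K(x_1\cdots x_{n-2}),\\
C(x_1\cdots x_n)&=K(x_1\cdots x_n)-\lambda K(x_2\cdots x_{n-1}).
\end{aligned}
$$

Write $u^*$ for the reversal of a word $u$. It is classical that $K(u^*)=K(u)$. The function $C$ is invariant under reversal and, being a trace (Section 2), under rotation. It is therefore defined on cyclic words.

A *factorization* $\omega=uv$ of a cyclic word cuts it into two nonempty arcs. Call $\omega$ a *local minimum* if $C(u^*v)\ge C(uv)$ for every factorization, and define *local maximum* likewise. A global extremum among the arrangements of a multiset is a local extremum, so local extrema exist.

**Theorem 1.** *Consider the cyclic arrangements of the multiset with $n_i\ge1$ copies of $a_i$, where $a_1<\dots<a_k$ and $n=n_1+\dots+n_k$.*

**(a)** *Let $\lambda=\pm1$. Visit the $n$ positions modulo $n$ in the order $i=0,1,-1,2,-2,\dots$. At position $i$, write the largest unused element if $\lambda^i=1$, and the smallest if $\lambda^i=-1$. Up to reversal, the resulting word is the only local minimum.*

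**(b)** *Let $\lambda=-1$. Put $W_k=a_k^{n_k}$ and $W_i=a_i^{n_i-1}W_{i+1}^*\,a_i$ for $i<k$. Up to reversal, the cyclic word $W_1$ is the only local maximum.*

*In particular, each of these three global extrema is attained at a unique cyclic word up to reversal, and its pattern depends only on $(n_1,\dots,n_k)$.*

If $y_1\le\dots\le y_n$ lists the multiset, the words in (a) are

$$
\cdots y_{n-4}\,y_{n-2}\,y_n\,y_{n-1}\,y_{n-3}\cdots\quad(\lambda=1),
\qquad
\cdots y_4\,y_{n-2}\,y_2\,y_n\,y_1\,y_{n-1}\,y_3\cdots\quad(\lambda=-1).
$$

The semi-regular maximizer need not be unique and can depend on the values $a_i$ [DZ, Example 4.5]. Section 5 treats this fourth problem.

**Previous work.** Motzkin and Straus [MS] introduced cyclic continuants and studied extremal arrangements of distinct digits. Ramharter [R] solved the three corresponding problems for $K$ and posed the cyclic problem. Baxa [B] later reproved Ramharter's theorem on regular continuants.

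De Luca and Zamboni proved the uniqueness assertions of Theorem 1, both local and global, for letters at least $2$ [DZ, Propositions 3.7, 3.9 and 3.11]. Theirs is the only proof I know. It treats the three problems separately. Six lemmas show how to cut a cyclic extremum into a linear word satisfying one of Ramharter's conditions. Uniqueness is then quoted from his combinatorial theorem [R, Theorem 2].

**What is new.** The contribution is the proof. Sections 3 and 4 replace both the six lemmas and the appeal to Ramharter's theorem, and use no result about linear extremal problems. Section 5 proves the algorithmic theorem [DZ, Theorem 4.13], replacing the long case analysis of [DZ, Lemma 4.11] by one order-preserving correspondence.

**Borrowed ideas.** Reversing an arc is the basic move of [R, DZ], and Lemma 2 is a version of [DZ, Proposition 3.1]. Comparing a function with its reflections, at an extremum of an auxiliary functional, comes from the theory of two-point symmetrization [BT]. The patterns in (a) are Supnick's extreme travelling-salesman tours [S]. In Section 5, the map $\xi_b$ and the use of its monotonicity come from [DZ], and "conflicts" are a variant of the order conditions in [DEZ, FZ]. Everything we need from these sources is proved below.

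## 2. Reversing an arc

Define a sign $\sigma(u)$ by $\sigma(u)=0$ if $|u|\le1$ and, for letters $a,b$,

$$
\sigma(aub)=\begin{cases}\operatorname{sgn}(a-b)&\text{if }a\ne b,\\ \lambda\,\sigma(u)&\text{if }a=b.\end{cases}
$$

Then $\sigma(u^*)=-\sigma(u)$, and $\sigma(u)=0$ exactly when $u$ is a palindrome.

**Lemma 2.** *For nonempty words $u,v$,*

$$
\operatorname{sgn}\bigl(C(u^*v)-C(uv)\bigr)=-\lambda\,\sigma(u)\,\sigma(v).
$$

*Proof.* Let $L(u)$ be the continuant of $u$ with its last letter deleted, and $R(u)$ the continuant of $u$ with its first letter deleted. Put $D=L-R$ and $D(\varnothing)=0$. By induction on the length of $u=u_1\cdots u_m$,

$$
\prod_{j=1}^m\begin{pmatrix}u_j&-\lambda\\1&0\end{pmatrix}
=\begin{pmatrix}K(u)&-\lambda L(u)\\ R(u)&C(u)-K(u)\end{pmatrix}.
$$

The trace is $C(u)$. Reversing $u$ fixes the diagonal entries and exchanges $L(u)$ with $R(u)$. Multiplying by the matrix of $v$ and taking traces gives

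$$
C(u^*v)-C(uv)=-\lambda D(u)D(v).
$$

It remains to show that $\operatorname{sgn}D=\sigma$. Both vanish on words of length at most $1$, and the recurrence gives

$$
D(aub)=K(au)-K(ub)=(a-b)K(u)+\lambda D(u). \tag{1}
$$

For nonempty $u$, the recurrence and the lower bound on the letters give $0<L(u)\le K(u)$ by induction. By symmetry, $0<R(u)\le K(u)$. Hence $|D(u)|<K(u)$, which also holds for empty $u$. As the letters are integers, (1) has the sign of $a-b$ when $a\ne b$. When $a=b$ it equals $\lambda D(u)$. This is the recursion defining $\sigma$. ∎

Thus local extremality depends only on the order of the letters, and it is preserved by reversal.

To compare with [DZ], note that $\sigma(u)<0$ means that $u$ precedes $u^*$ in the lexicographic order ($\lambda=1$) or the alternating lexicographic order ($\lambda=-1$). So their classes $\mathcal U$ and $\mathcal S_{alt}$ are the local minima for $\lambda=1$ and $\lambda=-1$, respectively. Their classes $\mathcal S$ and $\mathcal U_{alt}$ are the corresponding local maxima. Theorem 1 therefore includes their three uniqueness statements over arbitrary ordered alphabets.

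## 3. The two minima: proof of Theorem 1(a)

Represent a cyclic word by an $n$-periodic sequence $(x_i)_{i\in\mathbb Z}$. For $c\in\mathbb Z$, let

$$
H_c=\{i\in\mathbb Z:\ c/2<i<(c+n)/2\}.
$$

The pairs $\{i,c-i\}$ with $i\in H_c$ list, once each, the pairs of distinct positions modulo $n$ exchanged by the reflection $i\mapsto c-i$.

Call an $n$-periodic real sequence $x$ *one-sided* if, for each fixed $c$, the numbers

$$
e_i(x)=\lambda^i(x_i-x_{c-i}),\qquad i\in H_c,
$$

are all $\ge0$ or all $\le0$.

**Step 1: every local minimum is one-sided.** Fix $c$, and let $i<j$ in $H_c$ index two consecutive nonzero terms of this list. Cut the word into

$$
u=x_{c-i}\cdots x_i,\qquad v=x_{i+1}\cdots x_{c+n-i-1}.
$$

The two end letters of $u$ differ. Reading inward from the ends of $v$, we meet $j-i-1$ equal pairs and then the unequal pair $x_j,x_{c-j}$. Therefore

$$
\sigma(u)=-\operatorname{sgn}(x_i-x_{c-i}),\qquad
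\sigma(v)=\lambda^{j-i-1}\operatorname{sgn}(x_j-x_{c-j}).
$$

By Lemma 2, $C(u^*v)-C(uv)$ has the sign of $e_i(x)e_j(x)$. At a local minimum, $e_i(x)$ and $e_j(x)$ thus have the same sign.

**Step 2: a one-sided model with distinct entries.** Let $m=1$ if $\lambda^n=-1$, and $m=2$ otherwise. Put

$$
s_i=\cos\frac{\pi(i-1/4)}{n},\qquad t_i=\lambda^i s_i^m .
$$

Since $s_{i+n}=-s_i$, the sequence $t$ is $n$-periodic. For $i\in H_c$, set $\alpha=\pi(c/2-1/4)/n$ and $\beta=\pi(i-c/2)/n$. Then $0<\beta<\pi/2$, so the signs of

$$
s_i+s_{c-i}=2\cos\alpha\cos\beta,\qquad s_i-s_{c-i}=-2\sin\alpha\sin\beta
$$

do not depend on $i\in H_c$. Depending only on $m$ and $\lambda^c$, the number $e_i(t)=s_i^m-\lambda^cs_{c-i}^m$ is one of these two numbers, their product, or a sum of squares. Hence $t$ is one-sided.

Along the first $n$ indices $0,1,-1,2,-2,\dots$, the numbers $s_i$ are positive and strictly decreasing. So $t_i$ has sign $\lambda^i$ and strictly decreasing absolute value. Thus $t$ has $n$ distinct entries, arranged exactly by the rule in (a).

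**Step 3: every local minimum is ordered like the model.** Among the rotations and reflections of a given local minimum, choose $x$ to maximize $\sum_{i\bmod n}t_ix_i$. For every $c$,

$$
0\le\sum_{i\bmod n}t_i(x_i-x_{c-i})
=\sum_{i\in H_c}(t_i-t_{c-i})(x_i-x_{c-i})
=\sum_{i\in H_c}e_i(t)\,e_i(x).
$$

Both $t$ and $x$ are one-sided, so the terms of the last sum are all $\ge0$ or all $\le0$. Their sum is nonnegative, so each term is nonnegative.

Any two distinct positions $i,j$ are exchanged by the reflection with $c=i+j$. Hence

$$
(t_i-t_j)(x_i-x_j)\ge0\qquad\text{for all }i,j.
$$

Since the $n$ entries of $t$ are distinct, this determines $x$ from its multiset of letters: it is the word in (a). ∎

## 4. The regular maximum: proof of Theorem 1(b)

Let $\lambda=-1$ and let $\omega$ be a local maximum. We may assume $k\ge2$. By Lemma 2,

$$
\sigma(u)\sigma(v)\le0\quad\text{for every factorization }\omega=uv. \tag{2}
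$$

For $2\le i\le k$, the letters $\ge a_i$ form a single arc $w_i$. Otherwise we could cut at two places where a letter $<a_i$ is followed by a letter $\ge a_i$, and both arcs would have sign $1$.

We show by downward induction on $i\ge2$ that $\sigma(W_i)\ge0$ and that, after reversing $\omega$ if necessary, $w_i=W_i$. This is clear for $i=k$.

Let $2\le i<k$, and suppose that $w:=w_{i+1}=W_{i+1}$ and $\sigma(w)\ge0$. With $a=a_i$, write

$$
w_i=a^pwa^q,\qquad \omega=w\,a^q\,z\,a^p,\qquad p+q=n_i .
$$

Here $w$ and $z$ are nonempty, the letters of $w$ are larger than $a$, and those of $z$ are smaller. Suppose that $p\ne1$.

- If $q=0$, then $p\ge2$. Both arcs of $\omega=(aw)(za^{p-1})$ have sign $-1$, contrary to (2).
- If $q\ge1$, use $\omega=(wa^{q-1})(aza^p)$. The second arc has sign $1$: this is immediate for $p=0$, and for $p\ge2$ its sign is $-\sigma(za^{p-1})=1$. So $\sigma(wa^{q-1})\le0$, which forces $q=1$ and $\sigma(w)=0$. Then $w$ is a palindrome, and reversing $\omega$ keeps $w$ and exchanges $p$ with $q$.

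We may therefore assume $p=1$, so that $w_i=awa^{n_i-1}=W_i^*$. Its sign is $-1$ if $n_i=1$, and $-\sigma(wa^{n_i-2})\le0$ otherwise. Reversing $\omega$ completes the induction step.

Finally, $\omega=W_2a_1^{n_1}$ up to reversal, and this is the cyclic word $W_1^*$. Theorem 1 is proved. ∎

## 5. The semi-regular maximum

In this section, words are compared lexicographically. A cyclic word is *singular* if it has no factorization $uv$ with $u^*<u$ and $v<v^*$. By Lemma 2, the singular words are the local maxima for $\lambda=1$. In particular, every semi-regular maximizer is singular.

For a nonzero vector $\mathbf v=(n_a)$ of nonnegative letter counts, let $\mathcal S(\mathbf v)$ be the set of singular words with these counts. For a letter $b$, let $\mathbf e_b$ be its unit vector and put

$$
\delta_b=\sum_{a>b}n_a-\sum_{a<b}n_a .
$$

The map $\xi_b$ on cyclic words lengthens every run of $b$ by one. It also inserts $b$ between any two consecutive letters that are both larger than $b$ or both smaller than $b$.

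**Theorem 3** ([DZ, Section 4]). *If $0<|\delta_b|\le n_b$, then $\xi_b$ is a bijection from $\mathcal S(\mathbf v')$ onto $\mathcal S(\mathbf v)$, where $\mathbf v'=\mathbf v-|\delta_b|\mathbf e_b$.*

*Consequently, if such reductions lead from $\mathbf v$ to a vector with one nonzero entry, then $\mathcal S(\mathbf v)$ has exactly one element. It is obtained by applying the corresponding maps $\xi_b$, in reverse order, to a constant word, and it is the unique semi-regular maximizer.*

The second assertion contains Theorem 4.13 and Corollary 4.16 of [DZ], whose algorithm performs these reductions. As in [DZ], not every vector can be reduced to one with a single nonzero entry.

### Singularity in terms of cuts

Record a *cut* between two consecutive letters of $\omega$ as the pair $(P,Q)$ of infinite words read from it to the left and to the right. The cuts of $\omega^*$ are then the pairs $(Q,P)$.

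A *conflict* of $\omega$ consists of a cut $(P,Q)$ of $\omega$ and a cut $(P',Q')$ of $\omega^*$ with $P<P'$ and $Q<Q'$. Exchanging the two coordinates turns it into a conflict of $\omega^*$.

*A cyclic word is singular if and only if it has no conflict.* Indeed, any choice of the two cuts has the form

$$
(P,Q)=\bigl((u^*v^*)^\infty,(vu)^\infty\bigr),\qquad
(P',Q')=\bigl((uv)^\infty,(v^*u^*)^\infty\bigr),
$$

where $\omega=uv$, with $u$ empty if the cuts are at the same place. They form a conflict exactly when $u^*v^*<uv$ and $vu<v^*u^*$. These two inequalities are incompatible if $u$ or $v$ is a palindrome. Otherwise they say that $u^*<u$ and $v<v^*$.

In particular, comparing first letters,

$$
\text{no singular word has two-letter factors }pq,\ q'p'\text{ with }p<p'\text{ and }q<q'. \tag{3}
$$

### Proof of Theorem 3

Reversing the order of the alphabet preserves singularity and $\xi_b$, so assume $\delta:=\delta_b>0$. Call a letter *high* if it is larger than $b$, and *low* if it is smaller. Both $\mathbf v$ and $\mathbf v'$ have $\delta$ more high letters than low letters.

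**The shape of a singular word.** Take a word in $\mathcal S(\mathbf v)$ or $\mathcal S(\mathbf v')$. By counting, some high letter is followed by a non-low letter. By (3), every low letter is then followed by a high letter. By symmetry, it is also preceded by one. So the word has the form

$$
h_1g_1h_2g_2\cdots h_sg_s, \tag{4}
$$

where each $h_j$ is a high letter and each *gap* $g_j$ is a single low letter or a power $b^m$ with $m\ge0$. Exactly $\delta$ gaps are powers of $b$, and $\xi_b$ raises each of their exponents by one.

For a word in $\mathcal S(\mathbf v)$, these exponents sum to $n_b\ge\delta$. If one were $0$, another would be at least $2$. The word would then contain both $bb$ and two consecutive high letters, contrary to (3). So each word in $\mathcal S(\mathbf v)$ equals $\xi_b(\omega)$ for a unique $\omega$ of the form (4) with counts $\mathbf v'$.

It remains to show that a word $\omega$ of the form (4) has a conflict if and only if $\xi_b(\omega)$ has one.

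**Two increasing maps.** For an infinite word $Q$, let $\phi Q$ be obtained by inserting $b$ after each high letter that is followed by a non-low letter. Define $\psi$ by $\phi(hQ)=h\,\psi Q$, where $h$ is any high letter.

Suppose that $Q$ and $Q'$ first differ in letters $q<q'$. After a common prefix, $\phi Q$ and $\phi Q'$ continue with $q$ and $q'$, with $bq$ and $bq'$, or with $q$ and $bq'$. The last case occurs only when $q$ is low. Hence $\phi$ is strictly increasing, and so is $\psi$.

**Transporting cuts.** The map $\Phi(P,Q)=(\psi P,\phi Q)$ sends the cuts of $\omega$ whose *second* coordinate starts with a non-low letter onto the cuts of $\xi_b(\omega)$ whose *first* coordinate starts with a non-high letter. To see this, let $X,Y$ be the infinite words read outward from a gap. Both start with high letters. For a low gap $\ell$ and for a gap $b^m$, the cuts in question are exactly

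$$
(\ell X,Y)\mapsto(\ell\,\phi X,\phi Y),\qquad
(b^rX,b^{m-r}Y)\mapsto(b^{r+1}\phi X,b^{m-r}\phi Y)\quad(0\le r\le m).
$$

The same holds for $\omega^*$ and $\xi_b(\omega^*)=\xi_b(\omega)^*$.

Let $(P,Q),(P',Q')$ be a conflict of $\omega$. No two low letters of $\omega$ are consecutive. After reversing $\omega$ if necessary, $Q$ therefore starts with a non-low letter, and then so does $Q'>Q$. Applying $\Phi$ to both cuts gives a conflict of $\xi_b(\omega)$.

Conversely, let $(P,Q),(P',Q')$ be a conflict of $\xi_b(\omega)$. No two high letters of $\xi_b(\omega)$ are consecutive. After reversal if necessary, $P'$ therefore starts with a non-high letter, and then so does $P<P'$. Both cuts are images under $\Phi$, and their preimages form a conflict of $\omega$.

This proves the bijection. The second assertion follows because a constant word is singular and is the only word with its letter counts. ∎
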